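\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\oo}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Large Jackson networks in heavy traffic]{Large Jackson networks in heavy traffic: general primitives, general routing and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study single-class queueing networks in which the number $n$ of stations grows while each station approaches critical load. For the open Markovian network with uniform routing, observed on the time scale $n$, Atar proved propagation of chaos with a nonlinear reflected Brownian motion as the limit. We show that the mean field approximation holds for general interarrival and service distributions, on any diverging time scale $r$, and for any uniformly open routing matrix whose largest entry $\delta$ tends to zero. For Markovian networks the condition $\delta\to0$ is necessary. Under uniform routing the limit theorem extends to closed networks. For uniformly open Markovian networks we bound the error in the scaled queue lengths and in the average inflow lost to idleness by $C(\sqrt\delta+r^{-1/2}\log r)$, and show that neither term can be improved. In Atar's scaling, the exact rate for the queue lengths is $n^{-1/2}\log n$. The upper bound combines second-class particles with a maximal Poincar\'e inequality on Poisson space.
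\end{abstract}

\subjclass[2020]{60K25, 60K35, 60F17, 60J60}
\keywords{Generalized Jackson networks; heavy traffic; propagation of chaos; reflected Brownian motion; strong approximation}
\maketitle

\section{Introduction}

This paper concerns queueing networks that are both large and heavily loaded. Atar \cite{atarJ} showed that in an open Markovian network with uniform routing, the rescaled queues become independent reflected Brownian motions (RBMs), each with a drift created by the idleness of the others. That theorem is qualitative, relies on symmetry, and ties the time scale to the number of stations. We allow general distributions, routing matrices and time scales, include closed networks with uniform routing, and find the order of the error for open Markovian networks.

\subsection{Network structure and scaling}

Station $i\in[n]=\{1,\dots,n\}$ has one work-conserving server. Its exogenous arrival process is $E_i(t)=E_i^\circ(\gamma_it)$ and its service process is $S_i(t)=S_i^\circ(\mu_it)$. Here $\gamma_i\ge0$, $\mu_i>0$, and $E_i^\circ$, $S_i^\circ$ are renewal counting processes whose interrenewal times are positive, with mean one and variances $v_i^{\rm a}$, $v_i^{\rm s}$. A job completed at $j$ moves to $i$ with probability $P_{ji}$ and exits with probability $P_{j0}=1-\sum_{i\in[n]}P_{ji}$. Let $\Phi_{ji}(m)$ be the number sent to $i$ among the first $m$ jobs completed at $j$. All renewal processes and routing decisions are independent. The network is \emph{Markovian} if the renewal processes are Poisson.

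The initial state $x\in\mathbb Z_+^n$ is deterministic unless stated otherwise. The queue lengths satisfy
\begin{equation}\label{model}
X_i=x_i+E_i-D_i+\sum_j\Phi_{ji}(D_j),\qquad D_i=S_i\circ\tau_i,\qquad \tau_i(t)=\int_0^t1_{\{X_i(s)>0\}}ds.
\end{equation}
The unused capacity of server $i$, and the inflow that station $i$ loses to upstream idleness, are
\[
L_i(t)=\mu_i(t-\tau_i(t)),\qquad U_i=\sum_jP_{ji}L_j .
\]
Set
\[
b_i=\gamma_i+\sum_j\mu_jP_{ji}-\mu_i,\qquad \sigma_i^2=\gamma_iv_i^{\rm a}+\mu_iv_i^{\rm s}+\sum_j\mu_jP_{ji}.
\]
The results depend on the network through three numbers:
\[
\beta=\max_i|b_i|,\qquad \delta=\max_{i,j\in[n]}P_{ij},\qquad G=\max_i\sum_j\sum_{m\ge0}(P^m)_{ji}.
\]
The network is open exactly when $G<\infty$. If all column sums of $P$ are at most $p<1$, then $G\le1/(1-p)$. We usually suppress the dependence on $n$. The following is in force throughout.

\begin{assumption}\label{assn}
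There is $\mu_*>0$ such that $\mu_*\le\mu_i\le1$ for all $i$ and $n$, and $\beta\le1$. The squared interrenewal times of $E_i^\circ$ and $S_i^\circ$ are uniformly integrable over $i$ and $n$.
\end{assumption}

In the limit theorems, $r=r_n\ge1$ is \emph{any} sequence tending to infinity. For a process $H$ write $\hat H(t)=r^{-1/2}H(rt)$, and let $\hat x=r^{-1/2}x$ and $\hat b=r^{1/2}b$. Heavy traffic means
\begin{equation}\label{ht}
\sup_n r_n^{1/2}\beta_n<\infty .
\end{equation}
We call the networks \emph{homogeneous} if $\mu_i=1$, $\gamma_i=\gamma_n$ and $\sum_jP_{ji}=p_n$ for all $i$, and the variances $v^{\rm a},v^{\rm s}$ depend on neither $i$ nor $n$. Then $b_i=b_n:=\gamma_n+p_n-1$. They are \emph{symmetric} if, in addition, $P_{ij}=p_n/n$. The model of \cite{atarJ} is symmetric and Markovian, with $p_n=p\in(0,1)$ and $r_n=n$.

\subsection{The limiting McKean--Vlasov process}

Let $W_i$ be independent standard Brownian motions (BMs). We approximate the network by
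\begin{equation}\label{MV}
\oo X_i(t)=x_i+\sigma_iW_i(t)+b_it+\oo L_i(t)-\oo U_i(t),\qquad \oo U_i=\sum_jP_{ji}\ell_j,\qquad \ell_j=\E\oo L_j,
\end{equation}
where $\oo L_i$ is the reflection term at zero and the $\ell_j$ are continuous. If $G<\infty$ there is a unique solution (Section \ref{sec:BS}). Since $\oo U$ is deterministic, the pairs $(\oo X_i,\oo L_i)$ are independent. For homogeneous networks the relevant equation is the nonlinear RBM of \cite{BHJ,atarB},
\begin{equation}\label{MV1}
\oo X(t)=\oo X_0+\sigma W(t)+\hat\gamma t+\oo L(t)-p\lambda(t),\qquad \lambda=\E\oo L,
\end{equation}
with $\lambda$ continuous and $\oo X_0$ independent of $W$.

\subsection{Main results}

Write $\|f\|_t=\sup_{s\le t}|f(s)|$ and $\lan y\ran=n^{-1}\sum_iy_i$. For $K\subset[n]$ let
\[
\Delta_K(t)=\inf\sum_{i\in K}\E\big[\|X_i-\oo X_i\|_t+\|L_i-\oo L_i\|_t+\|U_i-\oo U_i\|_t\big],
\]
the infimum being over all couplings of the network with $(W_i)_{i\in K}$.

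\begin{theorem}\label{th1}
Assume \eqref{ht} and $\sup_nG_n<\infty$. If $\delta_n\to0$, then for all $k$ and $T$,
\begin{equation}\label{conv}
\sup_x\max_{|K|\le k}r_n^{-1/2}\Delta_K(r_nT)\to0 .
\end{equation}
Conversely, for Markovian networks, \eqref{conv} with $k=2$ and $T=1$ implies $\delta_n\to0$.
\end{theorem}

The next theorem contains the main result of \cite{atarJ}. It covers all $p\in[0,1]$, including closed networks, for which $p_n=1$ and $\gamma_n=0$.

\begin{theorem}\label{th2}
Consider homogeneous networks with $\delta_n\to0$, $p_n\to p\in[0,1]$ and $r_n^{1/2}b_n\to\hat\gamma\in\R$. Let the initial state be exchangeable and independent of the primitives, and let the empirical distribution of $(\hat x_i)$ converge in probability to a deterministic law $\nu_0$. Fix $T$. If $p=1$, assume also that the networks are symmetric and that $m_0:=\int y\,\nu_0(dy)>T\max(-\hat\gamma,0)$.

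Then \eqref{MV1}, with $\oo X_0\sim\nu_0$ and $\sigma^2=(1-p)v^{\rm a}+v^{\rm s}+p$, has a unique solution on $[0,T]$. For any $k$ distinct stations, the pairs $(\hat X_i,\hat L_i)$ converge jointly in law in $D([0,T],\R^{2k})$ to independent copies of $(\oo X,\oo L)$. In probability, the empirical distribution of the $n$ paths $(\hat X_i,\hat L_i)$ converges to the law of $(\oo X,\oo L)$, and $\|\lan\hat L\ran-\lambda\|_T\to0$.
\end{theorem}

When $p=1$ one has $\E\oo X(t)=m_0+\hat\gamma t$. Thus for $\hat\gamma<0$ no solution exists past time $m_0/|\hat\gamma|$.

We turn to the size of the error. In a Markovian network we may let the clock of server $i$ ring at rate $\mu_i$ even when its queue is empty. Let $Y_i(t)$ count the rings in $[0,t]$ that find the queue empty. Its compensator is $L_i$. The following bound involves no limit.

\begin{theorem}\label{th3}
For a Markovian network with $G<\infty$, there is $C$, depending only on $G$ and $\mu_*$, such that the following holds for all $x$ and $t\ge2$. For every $K\subset[n]$ there is a coupling with
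\begin{equation}\label{up1}
\max_{i\in K}\E\big[\|X_i-\oo X_i\|_t+\|Y_i-\oo L_i\|_t\big]\le C\big(\sqrt{|K|\delta t}+\log t+\beta\sqrt t\big).
\end{equation}
For all weights $\alpha_j\ge0$ with $\sum_j\alpha_j\le G$, and $\alpha^*=\max_j\alpha_j$,
\begin{equation}\label{up2}
\E\Big\|\sum_j\alpha_j(L_j-\ell_j)\Big\|_t\le C\big(\sqrt{(\delta+\alpha^*)t}+\log t+\beta\sqrt t\big).
\end{equation}
\end{theorem}

The choices $\alpha_j=P_{ji}$ and $\alpha_j=1/n$ give $U_i$ and $\lan L\ran$. Under \eqref{ht}, the term $\beta\sqrt t$ is bounded when $t=rT$. The other two terms are both needed.

\begin{theorem}\label{th4}
Fix $p\in(0,1)$ and $M>0$. There are $c,t_0>0$ with the following property. For every $n$, every $t\ge t_0$, and every symmetric Markovian network with $p_n=p$, $\beta\le M/\sqrt t$ and $\max_ix_i\le M\sqrt t$, under any coupling,
\[
\E\|X_1-\oo X_1\|_t\ge c\log t,\qquad \E\big|\lan L\ran(t)-\lan\ell\ran(t)\big|\ge c\sqrt{t/n}.
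\]
\end{theorem}

Take $t=rT$ and divide by $\sqrt r$. For these networks, the combined error in a scaled queue length and the scaled mean idleness then has exact order
\[
n^{-1/2}+r^{-1/2}\log r .
\]
In particular, consider the model of \cite{atarJ}, started empty, with $\gamma_n=1-p+\hat\gamma n^{-1/2}$. The Wasserstein-$1$ distance, for the norm $\|\cdot\|_T$, between $k$ scaled queue lengths and their limit is of exact order $n^{-1/2}\log n$. Indeed, replacing the variance $2+\hat\gamma n^{-1/2}$ in \eqref{MV} by $2$ costs only $O(n^{-1/2})$, by the Lipschitz bounds of Section \ref{sec:tool}.

The proofs do not decouple all $n$ driving noises, as is done in \cite{atarJ}. For the limit theorems, pairwise asymptotic independence is enough. When $p=1$, conservation of jobs takes the place of the contraction estimate. For Theorem \ref{th3} we first show that the cumulative arrival intensity of each station concentrates, by following the effect of one extra job. We then absorb idleness into a time change of the arrival process. This avoids the idleness martingale of \cite{atarJ}, for which the natural bound is only $r^{-1/4}$.

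\begin{remark}
For the idleness of a single server, \eqref{up1} concerns $Y_i$. Passing to $L_i$ adds $\E\|Y_i-L_i\|_t\le2(\E L_i(t))^{1/2}$, which is $O(r^{-1/4})$ after scaling, and we do not claim that this is optimal. The term $n^{-1/2}$ is shown to be necessary for the mean idleness, but not for the law of one queue. We obtain no rate for non-Markovian networks or for $p=1$.
\end{remark}

\subsection{Related work}

For a fixed network, the heavy traffic limit is due to Reiman \cite{reiman} and rests on the reflection map of \cite{HR}. Strong approximations for a fixed network were obtained in \cite{horvath}; see also \cite{CY}.

Baker, Hambly and Jettkant \cite{BHJ} and Atar \cite{atarB} derived \eqref{MV1} from Brownian particles that interact through local times. The former also treat $p\ge1$, and give the rate $n^{-1/2}$ for the mean local time when $p<1$. The latter allows random reflection coefficients. It also asks whether queueing networks have the same limit when the heavy traffic and many-station limits are taken together, and singles out the non-Markovian case. The paper \cite{atarJ} answers this for the model described above. Theorem \ref{th2} answers it for generalized networks and all relative speeds.

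Without diffusion scaling, asymptotic independence in large networks is studied in \cite{borovkov} and, as the Poisson hypothesis, in \cite{RS}. Fluid limits of growing networks with dense, non-uniform routing appear in \cite{CPW}.

Several of our tools are borrowed. Combining random time changes with the Koml\'os--Major--Tusn\'ady (KMT) coupling goes back to Kurtz \cite{kurtz}. Second-class particles are a standard device for attractive particle systems \cite{liggett}. Lemma \ref{lem:poinc} adapts to Poisson space the idea behind the dimension-free Pisier inequality of Ivanisvili, van Handel and Volberg \cite{IVV}. The logarithmic lower bound is an Erd\H os--R\'enyi argument \cite{ER}.

\subsection{Further notation}

Let $\iota(t)=t$, $y^\pm=\max(\pm y,0)$, and
\[
\omega_T(f,h)=\sup\{|f(s)-f(u)|:s,u\le T,\ |s-u|\le h\}.
\]
Constants $c,C>0$ may change from line to line and never depend on $n$ or $x$.

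We use two facts about couplings without comment. A coupling of part of the network extends to the whole network, by sampling from a conditional law. If processes converge in law to a continuous limit and their supremum norms are bounded in $L^2$, then Skorohod's representation gives a coupling in which the expected uniform distance tends to zero.

\subsection{Organization of the paper}

Section \ref{sec:tool} collects the basic equations and two averaging lemmas. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{sec:lim}, and Theorems \ref{th3} and \ref{th4} in Section \ref{sec:rate}.

\section{Toolbox}\label{sec:tool}

\subsection{The Skorohod map}

For c\`adl\`ag $f$ with $f(0)\ge0$, put $\Gamma_2(f)(t)=\sup_{s\le t}f(s)^-$ and $\Gamma_1(f)=f+\Gamma_2(f)$. Then $\Gamma(f)=(\Gamma_1(f),\Gamma_2(f))$ is the unique solution of the Skorohod problem on the half line \cite[Theorem 6.1]{CY}. In the norm $\|\cdot\|_t$, the map $\Gamma_2$ is $1$-Lipschitz and $\Gamma_1$ is $2$-Lipschitz. Adding a positive constant to $f$ raises $\Gamma_1(f)$ and lowers $\Gamma_2(f)$.

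Let $(y,l)=\Gamma(f-g)$, where $g$ is nondecreasing and $g(0)=0$. The explicit formulas give, for $s\le t$,
\begin{gather}
y(t)\le f(0)+2\|f-f(0)\|_t,\qquad l(t)\le\|f-f(0)\|_t+g(t),\label{S1}\\
y(t)-y(s)\le o,\qquad l(t)-l(s)\le\big(o+g(t)-g(s)-y(s)\big)^+,\label{S2}
\end{gather}
where $o$ is the oscillation of $f$ on $[s,t]$. Finally, if $G<\infty$ and $z\in\R_+^n$, iteration shows that
\begin{equation}\label{inv}
z_i\le a+\sum_jP_{ji}z_j\ \text{ for all }i\quad\Longrightarrow\quad\max_iz_i\le Ga .
\end{equation}

\subsection{An equation for the network}

Let $\tilde E_i=E_i-\gamma_i\iota$, $\tilde S_i=S_i-\mu_i\iota$ and $R_i=\sum_j(\Phi_{ji}(D_j)-P_{ji}D_j)$. Since $D_j=\tilde S_j\circ\tau_j+\mu_j\iota-L_j$, equation \eqref{model} becomes
\begin{gather}
(X_i,L_i)=\Gamma(x_i+\xi_i+b_i\iota-U_i),\label{eq}\\
\xi_i=\tilde E_i-\tilde S_i\circ\tau_i+R_i+\sum_jP_{ji}\tilde S_j\circ\tau_j .\label{xi}
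\end{gather}
Assumption \ref{assn} implies $\gamma_i\le2$ and $\sum_jP_{ji}\le2/\mu_*$. The inequalities of Doob and Lorden and Wald's identity give the standard bounds
\begin{equation}\label{ren}
\E\|\tilde E_i\|_t^2\le C(1+\gamma_it),\qquad \E\|\tilde S_i\|_t^2\le C(1+t).
\end{equation}

Let $\mathcal H$ be the $\sigma$-field generated by the initial state, which may be random here, and all the renewal processes. List the service completions chronologically, breaking ties by station index. The time and place of each completion are determined by $\mathcal H$ and the destinations of the earlier ones. Hence $R(t)$ is a discrete-time martingale, with initial $\sigma$-field $\mathcal H$ and increments bounded by one, evaluated at the stopping time $\sum_jD_j(t)$. The predictable covariation of $R_i$ and $R_l$ is
\begin{equation}\label{cov}
\sum_jP_{ji}(1_{\{i=l\}}-P_{jl})D_j(t).
\end{equation}
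As $D_j\le S_j$, Doob's inequality and \eqref{ren} yield
\begin{equation}\label{xi2}
\E\|\xi_i\|_t^2\le C(1+t).
\end{equation}
If $G<\infty$, then \eqref{S1}, \eqref{inv} and \eqref{eq} give
\begin{equation}\label{EL}
\E L_i(t)\le CG\big(\sqrt{1+t}+\beta t\big).
\end{equation}

\subsection{The Brownian system}\label{sec:BS}

For continuous $f=(f_j)$ with $f(0)=0$, define
\[
\Psi_i(f)=\E\,\Gamma_2\Big(x_i+\sigma_iW_i+b_i\iota-\sum_jP_{ji}f_j\Big).
\]
Solutions of \eqref{MV} correspond to fixed points $\ell$ of $\Psi$, and
\begin{equation}\label{lip}
\|\Psi_i(f)-\Psi_i(g)\|_t\le\sum_jP_{ji}\|f_j-g_j\|_t .
\end{equation}
If $G<\infty$, a power of $\Psi$ is a contraction, so the fixed point exists and is unique. By \eqref{S2} and \eqref{inv},
\begin{equation}\label{mod}
0\le\ell_i(s+h)-\ell_i(s)\le CG(\sqrt h+\beta h).
\end{equation}
The same contraction argument solves \eqref{MV1} when $p<1$.

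\subsection{Two averaging lemmas}

\begin{lemma}\label{lem:lln}
For each $n$, let $Z_j$, $j\in[n]$, be c\`adl\`ag processes, and let $\oo Z_j$ be independent processes with $\sup_{n,j}\E\|\oo Z_j\|_T^2<\infty$ and $\lim_{h\to0}\sup_{n,j}\E\omega_T(\oo Z_j,h)=0$. Suppose that each pair $(Z_j,Z_l)$, $j\ne l$, can be coupled with $(\oo Z_j,\oo Z_l)$ so that
\[
\E\|Z_j-\oo Z_j\|_T+\E\|Z_l-\oo Z_l\|_T\le\eps_n\to0 .
\]
Then $\E\|\sum_j\alpha_j(Z_j-\E\oo Z_j)\|_T\to0$ for any nonnegative weights with bounded sums and $\alpha^*\to0$.
\end{lemma}

\begin{proof}
Since $\E\omega_T(Z_j,h)\le\E\omega_T(\oo Z_j,h)+2\eps_n$, it suffices to treat one time $s$. Let $\chi$ be truncation at $\pm M$. Both $\E|Z_j(s)-\chi(Z_j(s))|$ and $|\E\chi(Z_j(s))-\E\oo Z_j(s)|$ are at most $\eps_n+C/M$. For $j\ne l$, the covariance of $\chi(Z_j(s))$ and $\chi(Z_l(s))$ is at most $CM\eps_n$. So $\sum_j\alpha_j\chi(Z_j(s))$ has variance at most $C(M^2\alpha^*+M\eps_n)$. Let $n\to\infty$ and then $M\to\infty$.
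\end{proof}

Let $\eta$ be a Poisson point process with finite intensity measure $\kappa$. Write $\eta+z$ for $\eta$ with the point $z$ added, and $\nabla_zF(\eta)=F(\eta+z)-F(\eta)$. For $f\in\R^N$ let $|f|_{\rm v}=\sum_{a=1}^N|f_a-f_{a-1}|$, where $f_0=0$. The constant in the next lemma does not depend on $N$.

\begin{lemma}\label{lem:poinc}
For square integrable $F(\eta)\in\R^N$,
\[
\E\max_a|F_a-\E F_a|\le4\Big(\int\E|\nabla_zF|_{\rm v}^2\,\kappa(dz)\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Assume that the right side is finite. For $s\in(0,1)$, form $\eta_s$ by keeping each point of $\eta$ with probability $s$ and adding an independent Poisson process $\eta'$ of intensity $(1-s)\kappa$. For bounded $H$, the covariance identity of \cite[Chapter 20]{LP} reads
\[
\Cov(F_a,H)=\int_0^1\!\!\int\E[\nabla_zF_a(\eta)\nabla_zH(\eta_s)]\,\kappa(dz)\,ds .
\]
Apply the Mecke formula to $\eta'$, conditionally on everything else. It shows that the inner integral equals $(1-s)^{-1}\E[H(\eta_s)I_a]$, where
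\[
I_a=\int\nabla_zF_a(\eta)\,\tilde\eta'(dz),\qquad \tilde\eta'=\eta'-(1-s)\kappa .
\]
Choose $H_a(\eta)$ with $\sum_a|H_a|\le1$ and $\sum_aH_a(F_a-\E F_a)=\max_a|F_a-\E F_a|$. Summing the identities gives
\begin{equation}\label{po}
\E\max_a|F_a-\E F_a|\le\int_0^1(1-s)^{-1}\E\max_a|I_a|\,ds .
\end{equation}

Condition on $\eta$. Let $d_a(z)=\nabla_z(F_a-F_{a-1})$ and $v(z)=\sum_a|d_a(z)|$. Points with $v(z)=0$ can be ignored. Independently give each other point $z$ of $\eta'$ the mark $a$ with probability $|d_a(z)|/v(z)$. This splits $\eta'$ into independent Poisson processes $\eta'_a$. With tildes denoting compensation, put
\[
M_a=\sum_{a'\le a}\int v(z)\operatorname{sgn}(d_{a'}(z))\,\tilde\eta'_{a'}(dz).
\]
Then $I_a=\E[M_a\mid\eta']$. The sequence $M$ has independent centered increments, and $\E M_N^2=(1-s)\int v^2d\kappa$. By the inequalities of Jensen and Doob, $\E\max_a|I_a|\le2((1-s)\int v^2d\kappa)^{1/2}$. Average over $\eta$ and substitute in \eqref{po}.
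\end{proof}

\section{Proof of the limit theorems}\label{sec:lim}

Both theorems rest on the following description of the noise. The initial states may be random here, provided that they are independent of the primitives.

\begin{lemma}\label{lem:noise}
(i) $\lim_{h\to0}\limsup_n\max_i\E\omega_T(\hat\xi_i,h)=0$.

(ii) Suppose that $\delta_n\to0$ and
\begin{equation}\label{fl}
\max_j\E L_j(r_nT)/r_n\to0 .
\end{equation}
Then for each $k$ there are couplings with $\sum_{i\in K}\E\|\hat\xi_i-\sigma_iW_i\|_T\to0$, uniformly over sets $K$ with $|K|\le k$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:noise} (Asymptotics of the noise)}

It is enough to consider an arbitrary sequence of choices of stations. After passing to a subsequence, we may assume that their parameters converge. Uniform integrability gives the Lindeberg condition. Hence the scaled processes $\tilde E_i$ and $\tilde S_i$ of the chosen stations converge jointly to independent BMs, with variances $\lim\gamma_iv_i^{\rm a}$ and $\lim\mu_iv_i^{\rm s}$.

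(i) By the above and \eqref{ren}, the claim holds for the scaled $\tilde E_j$ and $\tilde S_j$, uniformly in $j$. Composition with $\tau_j$ does not increase the modulus of continuity, and the column sums of $P$ are bounded. It remains to treat $\hat R_i$. Its martingale increments are at most $r^{-1/2}$. By \eqref{cov}, the modulus of its predictable variation is at most $\sum_jP_{ji}\omega_T(r^{-1}S_j(r\,\cdot),h)$, which has expectation $O(h)+o(1)$. Freedman's martingale inequality now shows that $\hat R_i$ is asymptotically equicontinuous in probability. Its supremum is bounded in $L^2$, so (i) follows.

(ii) By \eqref{fl}, $r^{-1}\tau_j(r\,\cdot)\to\iota$ uniformly in $j$, so the scaled $\tilde S_j\circ\tau_j-\tilde S_j$ tends to zero. Lemma \ref{lem:lln}, with $\alpha_j=P_{ji}$, then shows that the last sum in \eqref{xi} vanishes after scaling.

Next, $D_j(rt)/r-\mu_jt\to0$ in $L^1$ uniformly in $j$, and $\sum_jP_{ji}P_{jl}\le C\delta$. So \eqref{cov}, evaluated at $rt$ and divided by $r$, converges to $1_{\{i=l\}}t\lim\sum_j\mu_jP_{ji}$. By the martingale central limit theorem \cite[Theorem VIII.3.33]{JS}, the $\hat R_i$ converge to independent BMs with these variances. The same argument applies after conditioning on any events of $\mathcal H$ whose probabilities are bounded away from zero. Hence these BMs are independent of the limits of the renewal terms. The three variances add up to $\lim\sigma_i^2$, and \eqref{xi2} supplies the moment bound needed for the coupling. \qed

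\subsection{Proof of Theorem \ref{th1}}

Fix any sequence of initial states. By Brownian scaling, the rescaled solution of \eqref{MV} is the solution with data $(\hat x,\hat b)$. In this subsection $\oo X,\oo L,\oo U,\ell$ denote that solution. Condition \eqref{fl} follows from \eqref{EL}. Define
\[
L_j^\circ=\Gamma_2(\hat x_j+\hat\xi_j+\hat b_j\iota-\oo U_j).
\]
By Lemma \ref{lem:noise}(ii) and the Lipschitz property, Lemma \ref{lem:lln} applies to $Z_j=L_j^\circ$ and $\oo Z_j=\oo L_j$. Its moment and modulus conditions follow from \eqref{S1}, \eqref{S2} and \eqref{mod}. Thus
\[
\eps_n:=\max_i\E\Big\|\sum_jP_{ji}(L_j^\circ-\ell_j)\Big\|_T\to0 .
\]
By \eqref{eq}, $\|\hat L_j-L_j^\circ\|_T\le\|\hat U_j-\oo U_j\|_T$. So $z_i=\E\|\hat U_i-\oo U_i\|_T$ satisfies
\begin{equation}\label{z}
z_i\le\eps_n+\sum_jP_{ji}z_j ,
\end{equation}
and \eqref{inv} gives $\max_iz_i\le G\eps_n$. Now \eqref{conv} follows from \eqref{eq}, Lemma \ref{lem:noise}(ii) and the Lipschitz property of $\Gamma$.

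For the converse, note that in a Markovian network $\xi_i=X_i-x_i-b_i\iota-L_i+U_i$ is the martingale part of $X_i$. It has unit jumps at a bounded rate, so $\hat\xi_i(1)$ is bounded in $L^4$. Counting jumps and using \eqref{EL}, we get, uniformly in $i\ne l$,
\[
\E\hat\xi_i(1)\hat\xi_l(1)=-\mu_iP_{il}-\mu_lP_{li}+o(1),\qquad \E\hat\xi_i(1)^2=\sigma_i^2-2\mu_iP_{ii}+o(1).
\]
Under \eqref{conv}, the pair $(\hat\xi_i(1),\hat\xi_l(1))$ can be coupled to $(\sigma_iW_i(1),\sigma_lW_l(1))$ with an error that vanishes in $L^1$, and hence in $L^2$. Comparing second moments gives $\delta_n\to0$. \qed

\subsection{Proof of Theorem \ref{th2}}

Write $\lambda^n=\lan\hat L\ran$ and $\zeta_j=\hat\xi_j+\hat b_n\iota$.

\emph{Step 1: idleness is negligible.} If $p<1$, then \eqref{fl} follows from \eqref{EL}. Let $p=1$, so that $\hat U_j=p_n\lambda^n$ for all $j$. We show that $\lambda^n$ is tight in $C([0,T])$.

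By \eqref{xi}, $\lan\xi\ran=\lan\tilde E\ran+\lan R\ran-(1-p_n)\lan\tilde S\circ\tau\ran$. Here $\gamma_n\to0$, $p_n\to1$, and $\E\|\lan R\ran\|_t^2\le C(1+t)/n$. With \eqref{ren}, this shows that $\lan\zeta\ran\to\hat\gamma\iota$ uniformly in probability.

Choose $M,m>0$ with $\int(y\wedge M)\nu_0(dy)-\hat\gamma^-T>m$, and let
\[
(X_j',L_j')=\Gamma(\hat x_j\wedge M+\zeta_j-p_n\lambda^n).
\]
Then $X_j'\le\hat X_j$ and $L_j'\ge\hat L_j$. So, on an event whose probability tends to one,
\[
\lan X'(s)\ran\ge\lan\hat x\wedge M\ran+\lan\zeta(s)\ran\ge m\qquad\text{for all }s\le T .
\]
By \eqref{S1}, $\lan X'(s)^2\ran\le Q:=\lan(M+2\|\zeta\|_T)^2\ran$, and $\E Q$ is bounded. Put $a=2Q/m$. Since $y\wedge a\ge y-y^2/a$, we have $\lan X'(s)\wedge a\ran\ge m/2$ on this event. By concavity,
\begin{equation}\label{mass}
\lan\hat X(s)\wedge d\ran\ge\frac m2\min(1,d/a)\qquad\text{for all }d\ge0 .
\end{equation}

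Now take $s\le t\le(s+h)\wedge T$, $d=\lambda^n(t)-\lambda^n(s)$ and $o_j=\omega_T(\zeta_j,h)$. By \eqref{S2},
\[
\hat L_j(t)-\hat L_j(s)\le(o_j+d-\hat X_j(s))^+\le o_j+d-\hat X_j(s)\wedge d .
\]
Averaging over $j$ cancels $d$ and leaves $\lan\hat X(s)\wedge d\ran\le\lan o\ran$. Together with \eqref{mass}, this gives $\omega_T(\lambda^n,h)\le4Q\lan o\ran/m^2$ whenever $\lan o\ran<m/2$. Tightness follows from Lemma \ref{lem:noise}(i).

Finally, $\hat L_j(T)\le\|\zeta_j\|_T+\lambda^n(T)$ and $L_j(rT)/r\le T$. Hence \eqref{fl} holds.

\emph{Step 2: averaging.} The scaled initial values at any $k$ distinct stations converge in law to $\nu_0^{\otimes k}$ \cite[Proposition 2.2]{sznitman}. Lemma \ref{lem:noise}(ii) still applies after conditioning the initial state on events whose probabilities are bounded away from zero. Therefore
\begin{equation}\label{joint}
(\hat x_i,\zeta_i)_{i\in K}\ \text{ converges in law to $k$ independent copies of }\ (\oo X_0,\sigma W+\hat\gamma\iota).
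\end{equation}
For continuous $f$ with $f(0)=0$, put
\[
L_j^f=\Gamma_2(\hat x_j+\zeta_j-pf),\qquad \psi(f)=\E\,\Gamma_2(\oo X_0+\sigma W+\hat\gamma\iota-pf).
\]
By \eqref{joint} and \eqref{xi2}, Lemma \ref{lem:lln} gives
\begin{equation}\label{avg}
\E\|\lan L^f\ran-\psi(f)\|_T\to0,\qquad \max_i\E\Big\|\sum_jP_{ji}L_j^f-p\psi(f)\Big\|_T\to0 .
\end{equation}

\emph{Step 3: the interaction term.} If $p<1$, take $f=\lambda$, the fixed point of $\psi$. Then $z_i=\E\|\hat U_i-p\lambda\|_T$ satisfies \eqref{z} with some $\eps_n\to0$, so $\max_iz_i\to0$. Since $\E\|\hat L_j-L_j^\lambda\|_T\le z_j$, \eqref{avg} also gives $\lambda^n\to\lambda$.

Let $p=1$. The maps $f\mapsto\lan L^f\ran$ and $\psi$ are $1$-Lipschitz. Thus $\lan L^f\ran\to\psi(f)$ in probability, uniformly over compact sets of $f$. Also, $\lambda^n=\lan L^f\ran$ for $f=p_n\lambda^n$. By tightness, every limit law of $\lambda^n$ is carried by the fixed points of $\psi$. In particular, a fixed point exists.

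For uniqueness we adapt the squaring argument of \cite{atarB}. Take two solutions with the same $(\oo X_0,W)$, and set $g=\lambda-\lambda'$ and $Z=\oo X-\oo X'=\oo L-\oo L'-g$. The process $Z$ is bounded and centered. By complementarity, $Z(t)^2\le-2\int_0^tZ\,dg$, and taking expectations gives $Z=0$. Then $g=\oo L-\oo L'$, and complementarity gives $\int_0^T\oo X\,|dg|=0$. Since $\E\oo X(t)=m_0+\hat\gamma t>0$, we get $g=0$. Hence $\lambda^n\to\lambda$ in probability.

\emph{Step 4: conclusion.} In both cases $\hat U_i\to p\lambda$ in probability, uniformly in $i$. The convergence of $k$-tuples follows from \eqref{eq} and \eqref{joint}. For $k=2$ it holds along every sequence of distinct pairs. So the empirical average of a bounded continuous path functional has the correct limiting mean and vanishing variance. This proves convergence of the empirical distribution. \qed

\section{Proof of the error bounds}\label{sec:rate}

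In this section the network is Markovian and $G<\infty$. Until Section \ref{sec:low}, constants depend only on $G$ and $\mu_*$.

As in \cite{atarJ}, we build the network from independent Poisson processes: $\Pi_{0i}$ of rate $\gamma_i$, and $\Pi_{ji}$ of rate $\mu_jP_{ji}$ for $j\in[n]$, $0\le i\le n$. Their points in $[0,t]$ form a Poisson point process $\eta$. The potential services and the actual arrivals at station $i$ are
\[
V_i=\sum_{l=0}^n\Pi_{il},\qquad A_i=\Pi_{0i}+\sum_{j=1}^n\int_0^\cdot1_{\{X_j(s-)>0\}}d\Pi_{ji}(s).
\]
Then $Y_i=\int_0^\cdot1_{\{X_i(s-)=0\}}dV_i(s)$, and
\begin{equation}\label{eqM}
(X_i,Y_i)=\Gamma(x_i+A_i-V_i).
\end{equation}
The compensator of $A_i$ is $\Lambda_i=(\mu_i+b_i)\iota-U_i$, which has slope in $[0,2]$. The martingales $Y_j-L_j$ are orthogonal, with predictable variations $L_j$. Put $u_i=\E U_i$.

Theorem \ref{th3} is derived from two lemmas. The first shows that averaged idleness concentrates. The second uses this to approximate the input in \eqref{eqM}.

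\begin{lemma}\label{lem:conc}
For weights as in Theorem \ref{th3},
\[
\E\Big\|\sum_j\alpha_j(L_j-\E L_j)\Big\|_t\le C\sqrt{(\delta+\alpha^*)t},\qquad
\operatorname{Var}\sum_j\alpha_jY_j(t)\le C(\delta+\alpha^*)t .
\]
\end{lemma}

\begin{lemma}\label{lem:kmt}
For $t\ge2$ and $K\subset[n]$, there is a coupling with independent standard BMs $(W_i)_{i\in K}$ such that, for $i\in K$,
\[
\E\|A_i-V_i-(\sigma_iW_i+b_i\iota-u_i)\|_t\le C\big(\sqrt{|K|\delta t}+\log t+\beta\sqrt t\big).
\]
\end{lemma}

\subsection{Proof of Lemma \ref{lem:conc} (Following one extra job)}\label{sec:extra}

Let $F=\sum_j\alpha_jY_j$. Run two networks with the same Poisson points after time $s$, and give one of them an extra job at station $k$ at time $s$. They differ by one job until that job exits.

Suppose that the extra job is at $j$. It moves exactly when $V_j$ rings and queue $j$ of the smaller network is empty. At that moment $Y_j$ increases in the smaller network only, and the job's destination has law $P_{j\cdot}$, independently of the past. Its successive positions are therefore an initial segment of a Markov chain $J_0=k,J_1,\dots$ with transition matrix $P$, absorbed at $0$. Set $\alpha_0=0$. The difference between the two paths of $F$ is monotone, and its total variation is at most $\sum_m\alpha_{J_m}$. Let
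\[
h_k=\E_k\Big(\sum_m\alpha_{J_m}\Big)^2,\qquad h_0=0 .
\]

Now add to $\eta$ a point $z$ of $\Pi_{ji}$ at time $s$. There are three cases.
\begin{itemize}
\item If $j=0$, the point creates an extra job at $i$.
\item If $j\ge1$ and $X_j(s)=0$, its only effect is to raise $F$ by $\alpha_j\le h_j^{1/2}$ from time $s$ on.
\item If $j\ge1$ and $X_j(s)>0$, compare with the network in which one job is deleted from $j$ at time $s$. The original network has an extra job at $j$, and the perturbed one has an extra job at $i$ (none if $i=0$).
\end{itemize}
In each case the total variation of the path $\nabla_zF$ has second moment at most $2h_j+2h_i$. The processes $\Pi_{k\cdot}$ have total rate at most $1$, and the processes $\Pi_{\cdot k}$ have total rate at most $2$. So for the values of $F$ on any finite grid in $[0,t]$,
\begin{equation}\label{infl}
\int\E|\nabla_zF|_{\rm v}^2\,\kappa(dz)\le6t\sum_kh_k .
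\end{equation}

Let $\mathcal G=\sum_{m\ge0}P^m$, whose column sums are at most $G$, and let $g=\mathcal G\alpha$. By the Markov property, $h_k\le2\sum_l\mathcal G_{kl}\alpha_lg_l$. Hence $\sum_kh_k\le2G^2\max_lg_l$. Since $\mathcal G=I+P\mathcal G$,
\[
g_l=\alpha_l+\sum_j\alpha_j\sum_{k}P_{lk}\mathcal G_{kj}\le\alpha^*+\delta G^2 .
\]
Thus \eqref{infl} is at most $C(\delta+\alpha^*)t$. The variance bound follows from the usual Poincar\'e inequality $\operatorname{Var}H\le\int\E(\nabla_zH)^2\kappa(dz)$ \cite[Theorem 18.7]{LP}. Lemma \ref{lem:poinc}, applied on increasingly fine grids, gives $\E\|F-\E F\|_t\le C\sqrt{(\delta+\alpha^*)t}$. To pass from $Y$ to $L$, note that $\E Y_j=\E L_j$ and, by Doob's inequality,
\begin{equation}\label{YL}
\E\Big\|\sum_j\alpha_j(Y_j-L_j)\Big\|_t^2\le4\sum_j\alpha_j^2\,\E L_j(t)\le4G\alpha^*t .
\end{equation}
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:kmt} (Approximating the input)}

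We make four replacements.

\emph{Removing common jumps.} Define $A_i^*$ like $A_i$, but with $\Pi_{ji}$, $j\in K$, replaced by independent copies in the integrals. The indicators are still those of the original network. Then $A_i^*$ also has compensator $\Lambda_i$, and Doob's inequality gives
\[
\E\|A_i-A_i^*\|_t^2\le8|K|\delta t .
\]
The $2|K|$ counting processes $A_i^*,V_i$, $i\in K$, have continuous compensators and no common jumps. By Meyer's time change theorem \cite{BN}, there are, on an extended space, mutually independent unit rate Poisson processes $N_i,N_i'$ with
\[
A_i^*=N_i(\Lambda_i),\qquad V_i=N_i'(\mu_i\iota).
\]

\emph{Making the clock deterministic.} Let $\oo\Lambda_i=\E\Lambda_i=(\mu_i+b_i)\iota-u_i$. Both clocks are at most $2t$ on $[0,t]$. Lemma \ref{lem:conc}, with $\alpha_j=P_{ji}$, gives $\E\|\Lambda_i-\oo\Lambda_i\|_t\le C\sqrt{\delta t}$.

Let $\Theta$ be the maximum of $N_i(l)-N_i(k)-2(l-k)$ over integers $0\le k\le l\le\lceil2t\rceil$. The exponential of each of these variables has mean $e^{(e-3)(l-k)}\le1$. By Jensen's inequality, $\E\Theta\le2\log(2t+2)$. For all $y,y'\in[0,2t]$,
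\[
|N_i(y)-N_i(y')|\le2|y-y'|+4+\Theta .
\]
This bound is pathwise, so the dependence between $N_i$ and $\Lambda_i$ is harmless. We obtain
\[
\E\|N_i(\Lambda_i)-N_i(\oo\Lambda_i)\|_t\le C(\sqrt{\delta t}+\log t).
\]

\emph{Passing to BM.} By the KMT theorem \cite[Chapter 7, Section 5]{EK}, a unit rate Poisson process $N$ can be coupled with a standard BM $B$ so that $\E\|N-\iota-B\|_{2t}\le C\log t$. Apply this independently to all $N_i$ and $N_i'$. Up to an expected uniform error of $C\log t$, the process $N_i(\oo\Lambda_i)-V_i$ equals
\[
b_i\iota-u_i+B_i(\oo\Lambda_i)-B_i'(\mu_i\iota).
\]
Since $\sigma_i^2=2\mu_i+b_i$, the Gaussian part has variance rate $\sigma_i^2-\dot u_i\ge\mu_*$. It therefore equals $\int_0^\cdot(\sigma_i^2-\dot u_i)^{1/2}dW_i$, where the $W_i$ are independent standard BMs.

\emph{Making the variance constant.} The comparison in Section \ref{sec:extra} shows that the network is monotone in its initial state. Hence $\PP(X_j(s)=0)$ is largest for the empty initial state. For that state, it is nonincreasing in $s$, by the Markov property. With a superscript $0$ indicating the empty start, \eqref{EL} gives, for $s\ge1$,
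\[
\mu_j\PP(X_j(s)=0)\le s^{-1}\E^0L_j(s)\le C(s^{-1/2}+\beta).
\]
So $\dot u_i(s)=\sum_jP_{ji}\mu_j\PP(X_j(s)=0)\le C((1+s)^{-1/2}+\beta)$ for all $s\ge0$. By Doob's inequality,
\[
\E\Big\|\int_0^\cdot(\sigma_i^2-\dot u_i)^{1/2}dW_i-\sigma_iW_i\Big\|_t^2\le\frac4{\mu_*}\int_0^t\dot u_i(s)^2ds\le C(\log t+\beta^2t).
\]
Adding the four errors proves the lemma. \qed

\subsection{Proof of Theorem \ref{th3}}

Let $\eps=\sqrt{\delta t}+\log t+\beta\sqrt t$ and $f_j=\E L_j=\E Y_j$, so that $u_i=\sum_jP_{ji}f_j$. Apply Lemma \ref{lem:kmt} with $K=\{i\}$, use \eqref{eqM}, and take expectations. This gives $\|f_i-\Psi_i(f)\|_t\le C\eps$. Since $\ell=\Psi(\ell)$, \eqref{lip} yields
\[
\|f_i-\ell_i\|_t\le C\eps+\sum_jP_{ji}\|f_j-\ell_j\|_t .
\]
By \eqref{inv}, $\max_i\|f_i-\ell_i\|_t\le C\eps$. Together with Lemma \ref{lem:conc}, this proves \eqref{up2}. It also gives $\|u_i-\oo U_i\|_t\le C\eps$. Then \eqref{up1} follows from Lemma \ref{lem:kmt}, \eqref{eqM} and the Lipschitz property of $\Gamma$. \qed

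\subsection{Proof of Theorem \ref{th4}}\label{sec:low}

Let $q=1-p$. Constants now depend on $p$ and $M$. For large $t$, the exogenous rate $\gamma$ lies in $[q/2,2]$.

\emph{The queue length.} Let $\theta>0$ be small, $h=\theta^3\log t$ and $m=\lceil\theta\log t\rceil$. For large $t$ we have $m\le2\theta\log t$. Consider $\lfloor t/h\rfloor$ disjoint windows of length $h$ in $[0,t]$. In a given window, the probability that $V_1$ has no jump and $\Pi_{01}$ has exactly $m$ jumps is at least
\[
e^{-3h}(\gamma h/m)^m\ge t^{-3\theta^3-2\theta\log(4/(q\theta^2))}\ge t^{-1/2},
\]
if $\theta$ is small enough. These events are independent. So, with probability tending to one as $t\to\infty$, $X_1$ increases by at least $\theta\log t$ across some window.

By \eqref{S2}, the increase of $\oo X_1$ across a window is at most $\beta h$ plus the oscillation of $\sigma_1W_1$ there. That oscillation exceeds $\frac14\theta\log t$ with probability at most $4t^{-c_0/\theta}$, where $c_0>0$ is an absolute constant. Fix $\theta$ small enough. Then, with probability tending to one, $\oo X_1$ increases by at most $\frac12\theta\log t$ across every window.

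Whatever the coupling, $\|X_1-\oo X_1\|_t\ge\frac14\theta\log t$ when both events occur. This proves the first bound.

\emph{The mean idleness.} We first show that
\begin{equation}\label{hit}
\PP\big(Y_i(t)>Y_i(t/2)\big)\ge c\qquad\text{for all }i .
\end{equation}
Let $Z_i=\sum_{j=0}^n\Pi_{ji}-V_i$. This is a difference of independent Poisson processes, with drift $b_n$ and total rate in $[q,3]$. The process $Z_i-(A_i-V_i)$ is nondecreasing. By \eqref{S1} and Markov's inequality, $X_i(t/2)\le C\sqrt t$ with probability at least $1/2$. The increment $Z_i(t)-Z_i(t/2)$ is independent of this event. By the central limit theorem, it is less than $-C\sqrt t$ with probability at least $c$. When both events occur, $Y_i$ must increase, which gives \eqref{hit}.

Let $F=\lan Y\ran(t)$ and $N=\sum_i\Pi_{0i}(t)$. An extra exogenous arrival at station $i$ at time $s$ never increases $F$. By Section \ref{sec:extra}, it lowers $F$ by at least $1/n$ if $Y_i$ increases during $(s,t]$. The Mecke formula and \eqref{hit} give
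\[
\Cov(F,N)=\gamma\sum_i\int_0^t\E\nabla_{(s,0,i)}F\,ds\le-ct ,
\]
where $(s,0,i)$ denotes a point of $\Pi_{0i}$ at time $s$.

Put $\tilde F=(F-\E F)\sqrt{n/t}$ and $\tilde N=(N-\E N)/\sqrt{nt}$. Then $\E\tilde N^4\le C$, and $\E\tilde F^2\le C$ by Lemma \ref{lem:conc}. By H\"older's inequality,
\[
c\le\E|\tilde F\tilde N|\le(\E|\tilde F|)^{1/2}(\E\tilde F^2)^{1/4}(\E\tilde N^4)^{1/4},
\]
so $\E|\tilde F|\ge c$. For every constant $a$, it follows that $\E|F-a|\ge\frac12\E|F-\E F|\ge c\sqrt{t/n}$.

Finally, \eqref{EL} and the first inequality in \eqref{YL} give $\E|F-\lan L\ran(t)|\le Ct^{1/4}n^{-1/2}$. Taking $a=\lan\ell\ran(t)$ and $t_0$ large completes the proof. \qed

\end{document}
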